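\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ep}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1}}

\title[Young-Dupr\'e law in three dimensions]{The Young-Dupr\'e law for epitaxially strained films in three dimensions}
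\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local minimizers of the variational model for a strained film on a deformable substrate, in three-dimensional linear elasticity and in the dewetting regime. No regularity of the profile is assumed, and cuts are allowed. We prove that the wetted region has finite perimeter and that, near every point of its reduced boundary, the contact line is a $C^{1,\alpha}$ curve, the profile is $C^{1,\alpha}$ up to this curve, there are no cuts, and the contact angle is given by the Young-Dupr\'e law. The mismatch and the volume are arbitrary. The elastic moduli are subject to one explicit inequality, weaker than the quasi-monotonicity condition used in two dimensions. For small mismatch, global minimizers have no singular points at all.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

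A liquid drop meets a flat support at an angle $\theta$ which depends only on the tensions $\gamma_f$, $\gamma_s$, $\gamma_{fs}$ of the drop/gas, support/gas, and drop/support interfaces. When $0<\gamma_s-\gamma_{fs}<\gamma_f$, the \emph{Young-Dupr\'e law} reads
\begin{equation}\label{young}
\cos\theta=\beta:=\frac{\gamma_s-\gamma_{fs}}{\gamma_f}.
\end{equation}
The same formula is applied to the islands that form when a crystal grows on a substrate with a different lattice. Such islands are strained, and the stress is in general unbounded along the \emph{contact line}, which is exactly where the angle is measured. Davoli and Piovano \cite{DP2} justified \eqref{young} for two-dimensional films, whose contact line reduces to points.

The aim of this paper is to prove the law for three-dimensional films. Here the contact line is a free boundary of its own, and its regularity is part of the problem. We show that it is a $C^{1,\alpha}$ curve near every point of the reduced boundary of the wetted region, and that \eqref{young} holds there in the classical sense (Theorem \ref{thm:main}). For small mismatch this describes the whole contact line (Theorem \ref{thm:small}).

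\subsection{The Young-Dupr\'e law in capillarity theory}
Without elasticity, regularity up to the contact line was proved by Taylor \cite{T} in $\R^3$, by Caffarelli and Friedman \cite{CF} for sessile drops, and by De Philippis and Maggi \cite{DM} for anisotropic energies in every dimension. A version for varifolds is in \cite{DEGL}. These results allow perturbations of the surface energy that are of lower order. The elastic energy is not known a priori to be such a perturbation: near a crack front, the energy stored in a ball is comparable to the area of its boundary.

\subsection{The thin-film model}
The planar theory goes back to \cite{BC,FFLM}, and the model with two different materials was derived in \cite{DP1}. It rests on the \emph{internal-ball condition} of Chambolle and Larsen \cite{CL}, which makes optimal profiles locally Lipschitz away from finitely many cusps and cuts. Korn's inequality and blow-ups to wedges are then available. In three dimensions the corresponding comparison yields only a one-sided bound on the mean curvature. This does not prevent needle-like holes or small cuts from accumulating at the contact line.

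Relaxation and existence in higher dimension are due to Chambolle and Solci \cite{CS} and, in linear elasticity, to Crismale and Friedrich \cite{CrF}. Kholmatov and Piovano \cite{KP} proved existence and density estimates for a related model without the graph constraint, and they list contact-angle conditions and finer regularity as open directions. For the related Griffith energy we mention $\ep$-regularity under a separation hypothesis \cite{LL}, uniform rectifiability \cite{Lab}, and the planar results of \cite{LLL}. To our knowledge, the contact line of a partially wetting strained film in three dimensions has not been treated before.

\subsection{Organization of the paper and methodology}
Section \ref{sec:main} contains the setting and the statements.

Section \ref{sec:prop} replaces the internal-ball condition. Removing material never raises the elastic energy, so the body almost minimizes the perimeter among its subsets. We show that this one-sided property alone implies a Korn-Poincar\'e inequality. The proof combines the compactness theorem of Chambolle and Crismale \cite{CC} with a chain argument, and may be compared with the John property of quasiminimal sets \cite{DS}. We then obtain a decay estimate for the elastic energy, by a compactness scheme as in \cite{Lin,FJ}, and we use it to fill in needles and small cuts. The latter step is in the spirit of \cite{DCL,CGP}, but the graph constraint forces us to fill whole columns.

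In Section \ref{sec:angle} we blow up at the contact line. No monotonicity formula is available, and no bound on the normalized elastic energy is known in advance. We therefore classify iterated blow-ups using only the one-sided minimality, with a barrier argument that goes back to \cite{H,DM}. They turn out to be wedges without cuts. The decay estimate then shows that the elastic energy disappears in the limit, and the angle is identified.

Section \ref{sec:reg} contains an $\ep$-regularity argument and the proofs of the two theorems.

\section{Main results}\label{sec:main}

\subsection{Mathematical setting}
We write points as $z=(x,y)$ with $x=(x_1,x_2)$, and we denote balls of $\R^3$ by $B_r(z)$ and horizontal discs by $D_r(x)$. Sets are identified up to null sets, and $\spt G$ is the support of $\chi_G$. For sets of finite perimeter we follow \cite{AFP,M}. Rigid motions are always infinitesimal.

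The film is periodic, with $x\in\T:=\R^2/\mathbb Z^2$. The admissible profiles are $AP:=BV(\T;[0,\infty))$. We set
$$S:=\{y<0\},\qquad \Omega_h:=\{y<h(x)\},\qquad G^+:=G\setminus S.$$
As in \cite{DP2}, both materials are isotropic: $\C(y)E=2\mu E+\lambda(\operatorname{tr}E)Id$, where $(\mu,\lambda)=(\mu_f,\lambda_f)$ for $y>0$ and $(\mu,\lambda)=(\mu_s,\lambda_s)$ for $y<0$. In both cases $\mu>0$ and $3\lambda+2\mu>0$. The mismatch strain is $E_0(y):=e_0(\mathbf e_1\otimes\mathbf e_1+\mathbf e_2\otimes\mathbf e_2)$ for $y>0$, and $E_0(y):=0$ otherwise. A \emph{displacement} is a map $u\in H^1(\T\times\R;\R^3)$ vanishing for $y\le-1$, and $Eu:=\operatorname{sym}\nabla u$. With $W_0(y,E):=\frac12E:\C(y)E$, the elastic energy of a body $G$ is
$$\E(G):=\inf_u\int_GW_0(y,Eu-E_0(y))\,dz .$$
It is nondecreasing in $G$. Throughout the paper we assume
\begin{equation}\label{dewet}
0<\gamma_s-\gamma_{fs}<\gamma_f,
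\end{equation}
we define $\beta\in(0,1)$ and $\theta\in(0,\pi/2)$ by \eqref{young}, and we normalize $\gamma_f=1$. Up to a constant, the surface energy of $G\supset S$ in a Borel set $U$ is
$$\A(G;U):=P(G;U\cap\{y>0\})+\beta P(G;U\cap\{y=0\}),$$
and $\A(G):=\A(G;\T\times\R)$. Since $\A=\beta P+(1-\beta)P(\cdot\,;\{y>0\})$, this energy is submodular, and it is lower semicontinuous on open sets. The sharp-interface energy and its relaxation at fixed volume are
\begin{align*}
F(h)&:=\E(\Omega_h)+\A(\Omega_h),\\
\F(h)&:=\inf\Big\{\liminf_kF(h_k):\ h_k\to h\text{ in }L^1(\T),\ \int h_k=\int h\Big\}.
\end{align*}
Restricting to Lipschitz $h_k$ gives the same $\F$, as one sees by mollifying, lowering slightly, and rescaling a profile. A sequence attaining the infimum is a \emph{recovery sequence}. Along such a sequence, trenches may collapse to vertical \emph{cuts}, whose area is paid twice; see \cite{DP1,CrF}. We shall not need a representation formula for $\F$.

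\begin{definition}
A profile $h\in AP$ of volume $V:=\int h>0$ is a \emph{local minimizer} if there is $\nu>0$ such that $\F(h)\le\F(g)$ for all $g\in AP$ with $\int g=V$ and $\|g-h\|_{L^1}\le\nu$.
\end{definition}

Global minimizers exist for every $V$, by compactness in $BV$. The \emph{wetted region} is $W:=\{h>0\}$, and the \emph{contact set} is $\Gamma:=\spt W\cap\spt(\T\setminus W)$.

\begin{definition}
A point $x_0\in\Gamma$ is an \emph{island border} if, for some unit vector $n$,
$$|W\cap D_r(x_0)\cap\{(x-x_0)\cdot n<0\}|=o(r^2)\quad\text{as }r\to0.$$
We say that $h$ has \emph{no cuts near} $x_0$ if every recovery sequence has a subsequence along which $\A(\Omega_{h_k};U\times\R)\to\A(\Omega_h;U\times\R)$ for some disc $U$ centered at $x_0$.
\end{definition}

\subsection{Statement of the main results}
Our assumption on the materials is
\begin{equation}\label{stiff}
\frac{\mu_f}{\lambda_s+\mu_s}<\kappa_f:=\frac{\lambda_f+3\mu_f}{\lambda_f+\mu_f}.
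\end{equation}

\begin{theorem}[Contact-angle conditions and regularity]\label{thm:main}
Assume \eqref{dewet} and \eqref{stiff}. There is $\alpha>0$, depending only on $\theta$ and on the Lam\'e coefficients, such that every local minimizer $h$ has the following properties.
\begin{enumerate}
\item[1.] $W$ has finite perimeter.
\item[2.] Every island border $x_0$ has a neighborhood $U$ in which $\Gamma$ is a $C^{1,\alpha}$ curve with $W$ on one side. Moreover $h\in C^{1,\alpha}(\overline W\cap U)$, and
$$h=0,\qquad\nabla h=\tan\theta\;n_W\qquad\text{on }\Gamma\cap U,$$
where $n_W$ is the inner unit normal to $W$.
\item[3.] There are no cuts near any island border.
\item[4.] The island borders are exactly the points of the reduced boundary $\partial^*W$. They form a relatively open and dense subset of $\Gamma$, which contains $\HH^1$-almost every point of the essential boundary of $W$.
\end{enumerate}
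\end{theorem}

Island borders do exist when $V$ is small, whatever $e_0$ is. Indeed, $\F(h)\ge1$ if $W=\T$, while a small cap has energy close to $\beta$.

\begin{theorem}[Small mismatch]\label{thm:small}
Assume \eqref{dewet} and \eqref{stiff}, and fix $V>0$. There is $e_*>0$ such that, if $|e_0|\le e_*$ and $h$ is a global minimizer of volume $V$, then $\Gamma$ is a finite (possibly empty) union of disjoint closed $C^{1,\alpha}$ curves, $h\in C^{1,\alpha}(\overline W)$, the law \eqref{young} holds at every point of $\Gamma$, and there are no cuts.
\end{theorem}

The quasi-monotonicity condition of \cite{DP2,KS}, namely $\mu_s\ge\mu_f$ and $\lambda_s+\mu_s\ge\lambda_f+\mu_f$, implies \eqref{stiff}. Condition \eqref{stiff} also admits films that are stiffer than the substrate: if both Poisson ratios equal $1/4$, it reads $\mu_f<4\mu_s$. It is used only in Lemma \ref{lem:lin}, for which it is sharp (Remark \ref{rk:sharp}).

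Let us also say what is not claimed. The endpoint cases $\beta=0$ and $\beta=1$ are not treated. For large mismatch we do not exclude cuts or cusps, and we say nothing about points of $\Gamma$ that are not island borders. Cusps and cuts are also left aside in the planar result of \cite{DP2}.

\section{Properties of local minimizers}\label{sec:prop}

We fix a local minimizer $h$ and a recovery sequence $\tilde h_k$, and we write $\Omega:=\Omega_h$. Local arguments take place in $\R^3$, at scales below a small $r_0$ that does not depend on $k$ and may decrease from one statement to the next. All balls considered lie in $\{y>-1\}$.

\subsection{One-sided minimality}
For $G\supset S$, let $G^*$ be the subgraph of $x\mapsto|\{y>0:(x,y)\in G\}|$. Steiner's inequality, applied to the union of $G^+$ and its mirror image, shows that the area in $\{y>0\}$ does not increase under this rearrangement. The uncovered part of the substrate does not increase either. Thus
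\begin{equation}\label{steiner}
\A(G^*)\le\A(G).
\end{equation}

\begin{proposition}\label{prop:seq}
After passing to a subsequence, there are $\Lambda,\nu_0>0$ and $h_k\in AP$, with $\sum_k\|h_k-h\|_{L^1}<\infty$ and $F(h_k)\to\F(h)$, such that $\Omega_k:=\Omega_{h_k}$ satisfies
\begin{align}
F(h_k)&\le F(g)+\Lambda|\Omega_g\Delta\Omega_k|+o(1)&&\text{if }|\Omega_g\Delta\Omega_k|\le\nu_0,\label{pen}\\
\A(\Omega_k)&\le\A(G)+\Lambda|\Omega_k\setminus G|&&\text{if }S\subset G\subset\Omega_k.\label{inw}
\end{align}
Here $o(1)$ is independent of $g$. Moreover, for every $x$ and almost every small $\rho$,
\begin{equation}\label{samecuts}
\A(\Omega_{\tilde h_k};D_\rho(x)\times\R)\le\A(\Omega_k;D_\rho(x)\times\R)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Given a displacement $v$ and $t$ close to $1$, keep $v$ for $y<0$ and replace it for $y>0$ by
$$(v_1,v_2,t^{-1}v_3)(x,y/t)+(1-t^{-1})v_3(x,-y)\,\mathbf e_3 .$$
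The first term has strain $D\,Ev(x,y/t)\,D$ with $D=\operatorname{diag}(1,1,1/t)$. The second is controlled by Korn's inequality in the substrate. Hence $F(tg)\le F(g)+C|t-1|(F(g)+1)$ if $\int g\le2V$. Taking $t=V/\int g$, we find $\Lambda_0,\nu_0>0$ such that
\begin{equation}\label{pen0}
\F(h)\le F(g)+\Lambda_0\Big|\int g-V\Big|\qquad\text{if }\|g-h\|_{L^1}\le2\nu_0.
\end{equation}
Let $\Lambda\ge2\Lambda_0$, and let $h_k$ minimize $\A(\Omega_g)+\Lambda\int(\tilde h_k-g)$ among $0\le g\le\tilde h_k$. If $\Lambda$ is large, then $\|\tilde h_k-h_k\|_{L^1}\le\A(\Omega_{\tilde h_k})/\Lambda\le\nu_0$. Since $\E$ is monotone, $F(h_k)\le F(\tilde h_k)-\Lambda\|\tilde h_k-h_k\|_{L^1}$. By \eqref{pen0} we get $\|\tilde h_k-h_k\|_{L^1}\to0$ and $F(h_k)\to\F(h)$, and \eqref{pen} follows. The choice of $h_k$ and \eqref{steiner} give \eqref{inw}.

Both terms of $F$ decrease from $\tilde h_k$ to $h_k$, so $\A(\Omega_{\tilde h_k})-\A(\Omega_k)\to0$. Pass to a subsequence converging fast in $L^1$. Comparing $h_k$ with the profile equal to $h_k$ in $D_\rho(x)$ and to $\tilde h_k$ outside, we obtain \eqref{samecuts}.
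\end{proof}

We may assume that the measures $\A(\Omega_k;\cdot)$ converge weakly$^*$ to a measure $\m$. Then $\m\ge\A(\Omega;\cdot)$, and the difference accounts for the cuts.

We call $G$ \emph{inward $\Lambda$-minimizing} in an open set $U$ if $P(G;U)\le P(G\setminus E;U)+\Lambda|G\cap E|$ for all $E\subset\subset U$. Taking for $E$ the superlevel sets of a function and using the coarea formula, we get
\begin{equation}\label{trace}
\int\varphi\,d|D\chi_G|\le\int_G(|\nabla\varphi|+\Lambda\varphi)\,dz
\end{equation}
for all Lipschitz $\varphi\ge0$ with compact support in $U$. In particular $P(G;B_r)\le Cr^2$ if $B_r\subset U$ and $\Lambda r\le1$.

\begin{lemma}\label{lem:basic}
The sets $\Omega_k$ are inward $\Lambda$-minimizing. There is $c>0$ such that, for $r\le r_0$,
\begin{equation}\label{dens}
|\Omega_k^+\cap B_r(z)|<cr^3\quad\Longrightarrow\quad|\Omega_k^+\cap B_{r/2}(z)|=0.
\end{equation}
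The $h_k$ are uniformly bounded, and $W$ has finite perimeter.
\end{lemma}

\begin{proof}
The set $G:=(\Omega_k\setminus E)\cup S$ has no more perimeter than $\Omega_k\setminus E$. Also $P(G)=\A(G)+(1-\beta)P(G;\{y=0\})$, and the last term is at least as large for $G$ as for $\Omega_k$. So the first claim follows from \eqref{inw}.

Let $X:=\Omega_k^+\cap B_\rho(z)$ and $v(\rho):=|X|$. The base of $X$ on $\{y=0\}$ has area at most $P(X;\{y>0\})$. Removing $X$ in \eqref{inw} thus gives $(1-\beta)P(X;\{y>0\})\le2v'+\Lambda v$. By the isoperimetric inequality $v^{2/3}\le C(v'+\Lambda v)$, which yields \eqref{dens}. Since the volumes are bounded, \eqref{dens} bounds the heights.

Finally, a unit normal $(\nu',\nu_3)$ satisfies $1\ge\beta\nu_3+|\nu'|\sin\theta$. Comparing $h_k$ with $(h_k-t)^+$ in \eqref{inw} we obtain
$$\sin\theta\int_0^tP(\{h_k>s\})\,ds\le P(\Omega_k;\{0<y\le t\})-\beta|\{0<h_k\le t\}|\le\Lambda t.$$
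Letting $k\to\infty$ and then $t\to0$ gives $P(W)\le\Lambda/\sin\theta$.
\end{proof}

Property \eqref{dens} is inherited by $L^1_{\rm loc}$-limits, in particular by $\Omega$.

\subsection{Korn-Poincar\'e inequality}
We use the following result, stated in the space $GSBD^2$.

\begin{theorem}[{\cite[Theorem 1.1]{CC}}]\label{thm:CC}
Let $U$ be a bounded Lipschitz domain, and let $w_n\in GSBD^2(U)$ have $\int_U|Ew_n|^2+\HH^2(J_{w_n})$ bounded. Along a subsequence there are a Caccioppoli partition $(P_j)$ of $U$, rigid motions $a_n^j$ with $|a_n^i-a_n^j|\to\infty$ a.e.\ for $i\ne j$, and $w\in GSBD^2(U)$ such that $w_n-a_n^j\to w$ a.e.\ in $P_j$, $Ew_n\rightharpoonup Ew$ in $L^2$, and
$$\HH^2\Big(J_w\cup\bigcup_j(U\cap\partial^*P_j)\Big)\le\liminf_n\HH^2(J_{w_n}).$$
\end{theorem}

One-sided minimality prevents the pieces of this partition from being small.

\begin{lemma}\label{lem:pieces}
There is $c_0>0$ with the following property. Let $G_n$ be inward $1$-minimizing in $B_3$, with $G_n\to G$ in $L^1$, and let $u_n\in H^1(B_3;\R^3)$ satisfy $\int_{G_n}|Eu_n|^2\le1$. Let $(P_j)$ be the partition given by Theorem \ref{thm:CC} for $w_n=u_n\chi_{G_n}$. If $|P_j\cap G\cap B_1|>0$, then $|P_j\cap G\cap B_2|\ge c_0$.
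\end{lemma}

\begin{proof}
We may assume that $\chi_{G_n}\to\chi_G$ a.e.\ and that $|D\chi_{G_n}|$ converges weakly$^*$ to some $\n\ge|D\chi_G|$. By \eqref{trace},
\begin{equation}\label{trace2}
\int\varphi\,d\n\le\int_G(|\nabla\varphi|+\varphi)\,dz.
\end{equation}
Let $X:=P_j\cap G$. Up to an $\HH^2$-null set, $\partial^*X$ is the union of $\Gamma_1:=\partial^*X\cap\partial^*G$ and $\Gamma_2:=\partial^*X\cap G^{(1)}$.

\step{1} ($\n\ge2\HH^2$ on $\Gamma_2$). Along a subsequence, each difference $a_n^i-a_n^j$, divided by its norm, converges to a nonzero rigid motion. Hence on almost every line $l$, with direction $\xi$, the constant $(a_n^i-a_n^j)\cdot\xi$ diverges for all $i\neq j$. Fix an open set $U\subset\subset B_3$ and $\ep>0$, and let
$$I_n(l):=\#(l\cap U\cap\partial^*G_n)+\ep\int_{l\cap G_n}|Eu_n|^2\,d\HH^1 .$$
Consider a generic line and a subsequence along which $I_n(l)$ tends to its lower limit, assumed finite. At a point of $l\cap U\cap\Gamma_2$ the line passes from $X$ to some $P_i\cap G$ with $i\ne j$. Choose $p\in X$ and $q\in P_i\cap G$ on $l$, close to this point, at which the pointwise convergences hold. For large $n$ both lie in $G_n$, and $|(u_n(p)-u_n(q))\cdot\xi|\to\infty$. This quantity would be bounded if $[p,q]\subset G_n$. So $[p,q]$ meets $\partial^*G_n$ at least twice, and
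$$\liminf_nI_n(l)\ge2\,\#(l\cap U\cap\Gamma_2).$$
We integrate over all lines, use Crofton's formula and Fatou's lemma, and let $\ep\to0$. This gives $2\HH^2(U\cap\Gamma_2)\le\n(\overline U)$, and the claim follows.

\step{2} (A trace inequality for $X$). Let $f_\ep:=\rho_\ep*\chi_X$, with a smooth radial kernel, and $T(s):=2s-s^2$. We test \eqref{trace2} with $\varphi=\zeta\,T(f_\ep)$, where $0\le\zeta\in C^1_c(B_3)$. This is a variant of the one-sided approximation of \cite{CTZ}. On $\partial^*X$ we have $T(f_\ep)\to T(\frac12)=\frac34$. By Step 1, the lower limit of the left-hand side is at least
$$\frac34\int_{\Gamma_1}\zeta\,d\HH^2+\frac32\int_{\Gamma_2}\zeta\,d\HH^2 .$$
On the right-hand side,
$$\int_G\zeta\,T'(f_\ep)|\nabla f_\ep|\,dz\le\int\rho_\ep*\big(\chi_G\,\zeta\,T'(f_\ep)\big)\,d|D\chi_X| .$$
By De Giorgi's blow-up theorem the last integrand, which is bounded, tends to $(T(1)-T(\frac12))\zeta=\zeta/4$ a.e.\ on $\Gamma_1$ and to $(T(1)-T(0))\zeta=\zeta$ a.e.\ on $\Gamma_2$. Therefore
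$$\frac12\int\zeta\,d|D\chi_X|\le\int_X(|\nabla\zeta|+\zeta)\,dz.$$
Let $z\in B_1\cap\spt X$ and $v(\rho):=|X\cap B_\rho(z)|$. The last inequality and the isoperimetric inequality give $v^{2/3}\le C(v'+v)$ for a.e.\ $\rho<1$. Hence $v(1)\ge c_0$.
\end{proof}

\begin{proposition}\label{prop:korn}
There are $c_1,C>0$ with the following property. If $G$ is inward $1$-minimizing in $B_3$, $u\in H^1(B_3;\R^3)$, and $|G\cap B_2\cap\{|u|>L\}|\le c_1/2$, then
$$\|u\|_{L^4(G\cap B_1)}\le C\big(L+\|Eu\|_{L^2(G\cap B_3)}\big).$$
\end{proposition}

\begin{proof}
Let $c_1:=c_0/16$. For $z\in B_1$ and $r\le1/2$ put
$$b_r(z):=r^{-1/2}\|Eu\|_{L^2(G\cap B_{3r}(z))}+\ep r,$$
where $\ep>0$ is sent to $0$ at the end.

\step{1}. We claim that for every $Y\subset G\cap B_r(z)$ with $|Y|\ge c_1r^3$ there are a rigid motion $a$ and a set $Y'\subset G\cap B_{2r}(z)$ such that
\begin{equation}\label{chain}
|Y'|\ge c_1(2r)^3,\qquad|Y\cap Y'|\ge r^3/C,\qquad|u-a|\le Cb_r(z)\ \text{ on }Y'.
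\end{equation}
By scaling, let $r=1$, $z=0$, and $b_1(0)=1$. Suppose that the claim fails with $C=n$ for $G_n$, $u_n$, $Y_n$, and pass to a subsequence as in Lemma \ref{lem:pieces}, with $G_n\to G$. Only finitely many sets $P_j\cap G$ meet $B_1$ in positive measure. So, along a further subsequence, $|Y_n\cap P_j\cap G|$ is bounded below for some $j$. The sets $Y_n':=G_n\cap P_j\cap B_2\cap\{|u_n-a_n^j|\le n\}$ converge in measure to $G\cap P_j\cap B_2$, whose volume is at least $16c_1$. They satisfy \eqref{chain} for large $n$, a contradiction.

\step{2}. Let $z\in G\cap B_1$ be a density point of $G$ and a Lebesgue point of $u$, and let $r_j:=2^{-j}$. For large $J$ there is $Y_J\subset G\cap B_{r_J}(z)$, with $|Y_J|\ge c_1r_J^3$, on which $u$ differs from the constant $a_J:=u(z)$ by $o(1)$. Applying Step 1 repeatedly, we get sets $Y_j\subset G\cap B_{r_j}(z)$ and rigid motions $a_j$ for $j=J-1,\dots,0$.

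The supremum of an affine map on a ball is controlled by its supremum on any subset of comparable measure. We apply this to $a_j-a_{j+1}$ on $Y_j\cap Y_{j+1}$, and to $a_0$ on $Y_0\cap\{|u|\le L\}$. Summing and letting $J\to\infty$, we obtain
$$|u(z)|\le CL+C\sum_{j\ge1}b_{r_j}(z).$$
By Fubini's theorem, $\|b_r\|_{L^4(B_1)}\le Cr^{1/4}(\|Eu\|_{L^2(G\cap B_3)}+\ep)$. The conclusion follows.
\end{proof}

We shall compare bodies with three kinds of \emph{models} in a ball $B_r(z)$:
\begin{itemize}
\item the \emph{bulk} model $M=\R^3$;
\item \emph{flat} models $M=\{y<\ell(x)\}$, with $\ell$ affine and $z\in\partial M$, which are allowed only if $B_r(z)\subset\{y>0\}$;
\item \emph{wedges} $M=S\cup\{y\ge0,\ (x-x_z)\cdot n>y\cot\vartheta\}$, where $z=(x_z,0)$, $n$ is a unit vector, and $\vartheta\in(0,\pi/2]$ is the \emph{opening}.
\end{itemize}
Constants are allowed to depend on the opening. For a set $G$ and a measure $\n$ we define
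$$d(G,\n;z,r,M):=\frac{|(G\Delta M)\cap B_r(z)|}{r^3}+\frac1{r^3}\int\dist\big(\cdot,\R^3\setminus(M\cap B_r(z))\big)\,d\n .$$
We write $d_k(z,r,M)$ for the pair $(\Omega_k,\A(\Omega_k;\cdot))$ and $d(z,r,M)$ for the pair $(\Omega,\m)$, so that $d_k\to d$. The first term of $d(z,r,M)$ is denoted by $\delta(z,r,M)$.

\begin{corollary}\label{cor:korn}
Let $G_n$ be inward $1$-minimizing in $B_1$, with $d(G_n,|D\chi_{G_n}|;0,1,M)\to0$ for a model $M$. Let $u_n\in H^1(B_1;\R^3)$ satisfy $\int_{G_n}|Eu_n|^2\le1$. Along a subsequence there are rigid motions $a_n$ and $v\in H^1(M\cap B_{1/3};\R^3)$ such that
$$(u_n-a_n)\chi_{G_n}\to v\chi_M\quad\text{and}\quad Eu_n\,\chi_{G_n}\rightharpoonup Ev\,\chi_M\qquad\text{in }L^2(B_{1/3}).$$
Consequently, if $r\le r_0$ and $d_k(z,r,M)$ is small enough, every displacement $u$ satisfies
\begin{equation}\label{KP}
\min_{a\text{ rigid}}\int_{\Omega_k\cap B_{r/3}(z)}|u-a|^2\le Cr^2\int_{\Omega_k\cap B_r(z)}|Eu|^2 .
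\end{equation}
\end{corollary}

\begin{proof}
Exhaust the interior of $M\cap B_1$ by connected Lipschitz domains compactly contained in it. In each of them the area of $\partial^*G_n$ tends to zero. So Theorem \ref{thm:CC} gives a single piece and a limit without jumps, which is then in $H^1$. Thus $u_n-a_n\to v$ a.e.\ in $M\cap B_1$ for suitable $a_n$, and the strains converge weakly. Convergence in measure provides a level $L$, independent of $n$, to which Proposition \ref{prop:korn} applies after rescaling. Hence $(u_n-a_n)\chi_{G_n}$ is bounded in $L^4(B_{1/3})$ and converges in $L^2$. Korn's inequality in $M\cap B_{1/3}$ gives $v\in H^1$. Finally, \eqref{KP} follows by contradiction.
\end{proof}

\subsection{Decay estimate}
We start with the linear problem in a model.

\begin{lemma}\label{lem:lin}
Assume \eqref{stiff}. Let $M$ be a model centered at $0$, where in the bulk case the interface between the materials is any horizontal plane. There are $\alpha_0\in(0,1/2]$ and $C$ such that, if $v\in H^1(M\cap B_1;\R^3)$ satisfies $\int_M\C Ev:E\varphi=0$ for all $\varphi\in C_c^\infty(B_1;\R^3)$, then
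$$\int_{M\cap B_\tau}|Ev|^2\le C\tau^{2+\alpha_0}\int_{M\cap B_1}|Ev|^2\qquad\text{for all }\tau\in(0,1).$$
For bulk and flat models one can take $\alpha_0=1/2$.
\end{lemma}

\begin{proof}
For bulk and flat models, tangential difference quotients and the equation give the classical interior bound on $\|Ev\|_{L^\infty}$. So let $M$ be a wedge with $n=\mathbf e_1$. Its section $M'$ in the $(x_1,y)$-plane is the sector $-\pi<\phi<\vartheta$ in polar coordinates $(r,\phi)$. Discs of this plane centered at $0$ are denoted by $B'_r$.

Call $\zeta$ an \emph{exponent} if the problem has a nonzero complex solution of the form $U=r^\zeta\Psi(\phi)$, independent of $x_2$. By Kondrat'ev's theory for transmission problems \cite{K,NS}, every vertical strip contains finitely many exponents. Moreover, if there is none with $0<\operatorname{Re}\zeta\le b<1$, then every $H^1$ solution $U$ in $M'\cap B'_1$ satisfies $|\nabla U|\le Cr^{b-1}\|\nabla U\|_{L^2}$ in $M'\cap B'_{1/2}$. In Steps 1 and 2 we exclude exponents with $0<\operatorname{Re}\zeta\le1/2$. Suppose that $U$ corresponds to one.

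\step{1} (Translations). We argue as in \cite{Sav}, extending $W_0$ to a Hermitian form. Let $\eta\in C_c^\infty(B'_2;[0,1])$ equal $1$ on $B'_1$. For small $t>0$ the map $T_t(\xi):=\xi+t\eta(\xi)\mathbf e_1$ sends $M'$ into itself and preserves $y$. Since $U\circ T_t-U$ is a test function, a change of variables gives
\begin{align*}
\int_{M'}W_0(y,E(U\circ T_t-U))&=\int_{M'\cap B'_2}\big(W_0(y,E(U\circ T_t))-W_0(y,EU)\big)\\
&\le Ct-\int_{M'\setminus T_t(M')}W_0(y,EU).
\end{align*}
By homogeneity, the left-hand side is at least $ct^{2\operatorname{Re}\zeta}$. Here $c>0$, because near $0$ the field $EU$ is unbounded while $EU(\cdot+\mathbf e_1)$ is bounded. Hence $\operatorname{Re}\zeta=1/2$. Dividing by $t$, we also see that $W_0(y,EU)$ is integrable near $0$ along the face $\phi=\vartheta$. On that face it is a multiple of $1/r$. Thus $EU=0$ on the face.

\step{2} (The critical line). Up to conjugation, $\zeta=\frac12+i\epsilon$ with $\epsilon\ge0$. The component $U_2$ is harmonic in each material, and its gradient vanishes on the face. So it vanishes in the film, and then in the substrate.

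For the plane components we use the Kolosov-Muskhelishvili formulas \cite{Mus}, as in the analysis of bonded wedges in \cite{Bogy}. Let $w:=x_1+iy$ and $\kappa:=(\lambda+3\mu)/(\lambda+\mu)$. In each material there are constants $A,A',B,B'$ such that
\begin{align*}
2\mu(U_1+iU_3)&=(\kappa+1)Aw^\zeta-R,&R&:=Aw^\zeta+\zeta A'w\bar w^{\zeta-1}+B\bar w^\zeta,\\
2\mu(U_1-iU_3)&=(\kappa+1)A'\bar w^\zeta-R',&R'&:=A'\bar w^\zeta+\zeta A\bar ww^{\zeta-1}+B'w^\zeta.
\end{align*}
The functions $R,R'$ vanish on traction-free rays and are continuous across the interface. The trace of the plane stress is $2\zeta(Aw^{\zeta-1}+A'\bar w^{\zeta-1})$. If the ray $\phi=\phi_0$ is traction-free, eliminating $B$ gives
$$R(1)=A(1-e^{2i\zeta\phi_0})+\zeta A'(1-e^{2i\phi_0}).$$
In the substrate $\phi_0=-\pi$, so $R(1)=A_s(1+e^{2\pi\epsilon})$. In the film $\phi_0=\vartheta$, and Step 1 gives $A_f'=-A_fe^{2i(\zeta-1)\vartheta}$. Therefore
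$$R(1)=qA_f,\qquad q:=1-e^{-2\epsilon\vartheta}(\cos\vartheta+2\epsilon\sin\vartheta)\in[0,1].$$
If $A_f\ne0$, the continuity of $U_1+iU_3$ at $w=1$ yields, with $m:=\mu_f/\mu_s$,
\begin{equation}\label{char}
\kappa_f+1=q\Big(1-m+\frac{m(\kappa_s+1)}{1+e^{2\pi\epsilon}}\Big)\le1+\frac{m(\kappa_s-1)}2=1+\frac{\mu_f}{\lambda_s+\mu_s}.
\end{equation}
This contradicts \eqref{stiff}. So $A_f=A_f'=0$, and $U$ vanishes in the film. Then it has zero Cauchy data on the interface, and $U\equiv0$.

\step{3} (Three dimensions). By the previous steps and Korn's inequality, there is $b\in(\frac12,\frac34)$ such that the strain energy of solutions independent of $x_2$ decays like $r^{2b}$ on $M'\cap B'_r$. Normalize $\|Ev\|_{L^2}=1$ and subtract a rigid motion. By difference quotients, all the derivatives $\partial_2^jv$ are bounded in $H^1(M\cap B_{3/4})$. Hence their sections at any $|x_2|\le1/2$ are bounded in $H^1(M'\cap B'_{1/2})$.

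The section $U$ of $v$ satisfies, for test functions independent of $x_2$,
$$\int_{M'}\C EU:E\varphi=\int_{M'}\big(-\C(\partial_2v\odot\mathbf e_2):E\varphi+\partial_2(\C Ev)\mathbf e_2\cdot\varphi\big).$$
The two data are bounded in $L^8$ and in $L^2$, respectively. Let $f(r):=\int_{M'\cap B'_r}|EU|^2$. Comparison with the homogeneous solution having the same values on $M'\cap\partial B'_\rho$ gives
$$f(r)\le C(r/\rho)^{2b}f(\rho)+C\rho^{3/2}.$$
By Campanato's iteration lemma, $f(r)\le Cr^{1+\alpha_0}$ for any $0<\alpha_0<2b-1$. The same bound holds for $\int_{M'\cap B'_r}|\partial_2v|^2$. It remains to integrate over $|x_2|<\tau$.
\end{proof}

\begin{remark}\label{rk:sharp}
If \eqref{stiff} fails, the equality in \eqref{char} holds for $\epsilon=0$ and some $\vartheta\in(0,\pi/2]$. The wedge with this opening carries the $r^{-1/2}$ stress singularity of a crack, and Lemma \ref{lem:lin} is false for it.
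\end{remark}

Let $E_k$ minimize $\int_{\Omega_k}W_0(y,E-E_0)$ over the closure in $L^2(\Omega_k)$ of the strains of displacements. The minimum equals $\E(\Omega_k)$, and
\begin{equation}\label{EL}
\int_{\Omega_k}\C(E_k-E_0):E\varphi=0\qquad\text{for every displacement }\varphi.
\end{equation}
We set
$$\omega_k(z,r):=\frac1{r^2}\int_{\Omega_k\cap B_r(z)}|E_k|^2+r^{1/2},\qquad\omega(z,r):=\limsup_k\omega_k(z,r).$$

\begin{proposition}[Decay estimate]\label{prop:decay}
For each kind of model, and each opening, there is $C_0$ with the following property. For every $\tau\in(0,1/8)$ there are $\ep,r_0>0$ such that
$$r\le r_0,\quad d_k(z,r,M)\le\ep\qquad\Longrightarrow\qquad\omega_k(z,\tau r)\le C_0\tau^{\alpha_0}\omega_k(z,r).$$
The same holds for $d$ and $\omega$.
\end{proposition}

\begin{proof}
Suppose that the implication fails along a sequence with $r_n\to0$ and $d_{k_n}\to0$. Rescale $B_{r_n}(z_n)$ to $B_1$, and multiply strains by $(r_n/\omega_{k_n}(z_n,r_n))^{1/2}$. We obtain sets $G_n$ and strains $\hat E_n$ with $\int_{G_n\cap B_1}|\hat E_n|^2\le1$. The rescaled mismatch is $O(r_n^{1/4})$. After a rotation, and along a subsequence, the model is fixed and the tensors converge a.e.

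Choose $u_n\in H^1$ with $\|Eu_n-\hat E_n\|_{L^2(G_n\cap B_1)}\to0$, and let $a_n,v$ be as in Corollary \ref{cor:korn}. By \eqref{EL}, $v$ solves the equation of Lemma \ref{lem:lin} in $M\cap B_{1/3}$. Testing \eqref{EL} with $\eta^2(u_n-a_n)$, where $\eta\in C_c^\infty(B_{1/3})$, we get
$$\lim_n\int_{G_n}\eta^2\,\C\hat E_n:\hat E_n=-2\int_M\eta\,\C Ev:(v\odot\nabla\eta)=\int_M\eta^2\,\C Ev:Ev .$$
Hence $\limsup_n\int_{G_n\cap B_\tau}|\hat E_n|^2\le C\tau^{2+\alpha_0}$. The ratio of the two values of $\omega_{k_n}$ is thus eventually below $C\tau^{\alpha_0}+\tau^{1/2}$. This is a contradiction for large $C_0$.
\end{proof}

\subsection{Almost minimality}
A hole in a subgraph can be filled only together with everything beneath it. We therefore work with \emph{columns} $D_\rho(x)\times(-\infty,t)$.

\begin{lemma}[Filling]\label{lem:fill}
There is $c>0$ with the following property. Let $\Delta\le\rho\le r_0$, and let
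$$Z':=D_\rho(x)\times(-\infty,t),\qquad Z:=D_{\rho+\Delta}(x)\times(-\infty,t+\Delta).$$
Assume that $a:=P(\Omega_k;Z)\le c\Delta^2$. Then $Z'\setminus\Omega_k$ is contained in an open set $N\subset Z$ such that
\begin{equation}\label{fill1}
|N|\le Ca^{3/2},\qquad\int_{N\cap\Omega_k}|E_k|^2\le C\Big(\frac a{\Delta^2}\Big)^{1/8}\int_Z\omega_k(w,\Delta)\,d|D\chi_{\Omega_k}|(w).
\end{equation}
Moreover, for every displacement $u$ there is a displacement $v$, equal to $u$ outside $N$, with
\begin{equation}\label{fill2}
\int_{N\cap(\Omega_k\cup Z')}|Ev|^2\le C\int_{N\cap\Omega_k}|Eu|^2 .
\end{equation}
If $u$ is rigid in $B_{C\sqrt a}(w)$, then $v(w)=u(w)$.
\end{lemma}

\begin{proof}
Since $Z\setminus\Omega_k$ lies in $\{y\ge0\}$, the relative isoperimetric inequality in $Z$ gives $|Z\setminus\Omega_k|\le Ca^{3/2}$. Fix a small $\ep_0$, and for $w\in Z'$ let
$$r(w):=\sup\{s\le\Delta:\ P(\Omega_k;B_s(w))>\ep_0s^2\},$$
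with $\sup\emptyset=0$. Then $r(w)\le\sqrt{a/\ep_0}$, which is much smaller than $\Delta$ if $c$ is small. For $r(w)<s\le\Delta$, either $\Omega_k$ or its complement occupies a small fraction of $B_s(w)$. It is the complement for $s=\Delta$, hence for all such $s$ by continuity. Thus $d_k(w,s,\R^3)\le C\ep_0$. We choose $\ep_0$ so that \eqref{KP} and Proposition \ref{prop:decay} apply to these balls. Iterating the latter,
\begin{equation}\label{morrey}
\omega_k(w,s)\le C(s/\Delta)^{1/4}\omega_k(w,\Delta/2)\qquad\text{for }r(w)<s\le\Delta/2.
\end{equation}
We also see that $r(w)>0$ at the density points of $Z'\setminus\Omega_k$.

By Vitali's lemma there are disjoint balls $B_{r_j}(w_j)$, with $r_j=r(w_j)>0$, such that whenever $r(w)>0$ we have $r(w)\le2r_j$ and $|w-w_j|\le3r_j$ for some $j$. Set
$$\varrho(w):=\sup_j\Big(3r_j-\frac{|w-w_j|}{100}\Big)^+,\qquad N:=\{\varrho>0\}=\bigcup_jB_{300r_j}(w_j).$$
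The function $\varrho$ is $\frac1{100}$-Lipschitz, and $\varrho\ge r(\cdot)$ on $Z'$. Since $\ep_0r_j^2\le P(\Omega_k;B_{r_j}(w_j))$, the bounds \eqref{fill1} follow from \eqref{morrey} with $s=300r_j$.

Next, cover $N\cap Z'$ by balls $B_i$, centered at points $p_i\in N\cap Z'$ and of radius $\varrho_i:=\varrho(p_i)$, such that the concentric balls $\frac15B_i$ are disjoint. The balls $21B_i$ lie in $N$ and have bounded overlap. If $2B_i$ meets $2B_l$, their radii are comparable and $2B_l\subset7B_i$. Take $\varphi_i\in C^\infty_c(2B_i)$ with $\varphi_i\ge0$, $|\nabla\varphi_i|\le C/\varrho_i$, $\sum\varphi_i\le1$, and $\sum\varphi_i=1$ on $\bigcup B_i$. Let $a_i$ be the projection of $u$ on the rigid motions in $L^2(\Omega_k\cap7B_i)$, and define
$$v:=u+\sum_i\varphi_i(a_i-u).$$
As $\Omega_k$ fills most of $7B_i$, the classical Korn inequality shows that the series converges in $H^1$. By \eqref{KP}, whenever $2B_l$ meets $2B_i$,
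$$\int_{\Omega_k\cap7B_i}|u-a_i|^2+\int_{2B_l}|a_l-a_i|^2\le C\varrho_i^2\int_{\Omega_k\cap(21B_i\cup21B_l)}|Eu|^2 .$$
In $\Omega_k$ we have $|Ev|\le|Eu|+\sum_i|\nabla\varphi_i||u-a_i|$, and in $B_i$ we have $Ev=\sum_l(a_l-a_i)\odot\nabla\varphi_l$. Summing over $i$ gives \eqref{fill2}. The last assertion is clear from the construction.
\end{proof}

\begin{lemma}[Clearing out]\label{lem:clear}
For every $\sigma\in(0,1/4)$ there is $\ep>0$ with the following property. Let $R\le r_0$ and $Z:=D_{2\sigma R}(x)\times(-\infty,t)$. If, for some $z$,
$$\m(Z)\le\ep R^2,\qquad\m(Z\setminus B_{R/2}(z))=0,\qquad\omega(z,R)\le1,$$
then $\m\big(D_{\sigma R}(x)\times(-\infty,t-\sigma R)\big)=0$.
\end{lemma}

\begin{proof}
For $s\in[1,2]$ let $Z_s:=D_{s\sigma R}(x)\times(-\infty,t-(2-s)\sigma R)$ and $a(s):=\m(Z_s)/R^2$. Let $s+3b\le2$, and suppose that $a(s+3b)\le c'b^2$ with $c'$ small. For large $k$ we may apply Lemma \ref{lem:fill} to $Z_{s+b}\subset Z_{s+2b}$, with $\Delta=b\sigma R$. Choose $s'\in(s,s+b)$ such that $\HH^2(\partial Z_{s'}\setminus\Omega_k)\le C|N|/\Delta$. The set $\Omega_k\cup Z_{s'}$ is a subgraph. Using it in \eqref{pen}, and applying \eqref{fill2} with $Eu\to E_k$, we find
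$$\A(\Omega_k;Z_s)\le C\frac{|N|}\Delta+C\int_{N\cap\Omega_k}|E_k|^2+o(1).$$
In the integral on the right of \eqref{fill1}, we have $\omega_k(w,\Delta)\le Cb^{-2}$ for $w\in B_{R/2}(z)$ and large $k$. Outside this ball the integrand is bounded uniformly in $k$, and the perimeter tends to zero. Letting $k\to\infty$, we obtain
$$a(s)\le Cb^{-3}a(s+3b)^{9/8}.$$
If $a(2)$ is small, De Giorgi's iteration with $b_j=2^{-j}/3$, $j\ge1$, gives $a(1)=0$.
\end{proof}

Fix $L\ge1+\tan\theta$ and $\varkappa:=1/(256L)$. We say that $B_r(z)$, with $z=(x_z,y_z)$, is \emph{grounded} if
$$\m\big(D_{2\varkappa r}(x_z)\times(-\infty,y_z-r/16)\big)=0.$$
This column is then contained in $\Omega$. Balls centered on $\{y=0\}$ are always grounded.

\begin{proposition}[Almost minimality]\label{prop:almost}
Let $r\le r_0$, let $B_r(z)$ be grounded, and let $d(z,r,M)$ be small enough for a flat model or a wedge $M$. Then, for every open $U\subset B_{\varkappa r}(z)$ and every $G\supset S$ with $G\Delta\Omega\subset\subset U$,
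\begin{equation}\label{almost}
\A(\Omega;U)\le\m(U)\le\A(G;U)+C\omega(z,r)r^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $\omega=\omega(z,r)$, so that $r^3\le\omega r^2$, and let $Z^+:=D_{\varkappa r}(x_z)\times(-\infty,y_z+\varkappa r)$. We claim that
\begin{equation}\label{ext}
\E(\Omega_k\cup Z^+)\le\E(\Omega_k)+C\omega r^2+o(1).
\end{equation}
Take $u$ with $\|Eu-E_k\|_{L^2(\Omega_k)}\le1/k$, and $a$ as in \eqref{KP}. Let $\eta\in C_c^\infty(B_{r/3}(z))$ equal $1$ on $B_{r/4}(z)$. Replacing $u$ by $u+\eta(a-u)$ raises the energy by at most $C\omega r^2+o(1)$. Apply Lemma \ref{lem:fill} to this new field, with $Z'=D_{\varkappa r}(x_z)\times(-\infty,y_z-r/8)$ and $\Delta=\varkappa r/2$. Since the ball is grounded, $P(\Omega_k;Z)\to0$, so both quantities in \eqref{fill1} tend to zero. The resulting field is still rigid on $Z^+\setminus Z'$, and \eqref{ext} follows.

As $\m\ge\A(\Omega;\cdot)$, it suffices to prove \eqref{almost} for $U=B_\rho(z)$ and a.e.\ $\rho<\varkappa r$. Let $G_k:=(G\cap U)\cup(\Omega_k\setminus U)$. The subgraph $(G_k\cup\Omega_k)^*$ lies between $\Omega_k$ and $\Omega_k\cup Z^+$. By \eqref{pen}, \eqref{steiner}, and \eqref{ext},
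$$\A(\Omega_k)\le\A(G_k\cup\Omega_k)+C\omega r^2+o(1).$$
By \eqref{inw}, $\A(\Omega_k)\le\A(G_k\cap\Omega_k)+Cr^3$. Adding these and using submodularity, we get $\A(\Omega_k)\le\A(G_k)+C\omega r^2+o(1)$. For a.e.\ $\rho$ the area of $\partial^*G_k$ on $\partial U$ tends to zero, and \eqref{almost} follows.
\end{proof}

\section{Contact-angle conditions}\label{sec:angle}

In this section we fix an island border, and we assume that $x_0=0$ and $n=\mathbf e_1$. Let $M_\vartheta$ be the wedge of opening $\vartheta$ with this center and direction. We use the coordinates
$$s:=y\cos\vartheta-x_1\sin\vartheta,\qquad t:=x_1\cos\vartheta+y\sin\vartheta,\qquad\xi:=(t,x_2).$$
Then $M_\vartheta^+\subset\{s\le0,\ t\ge0\}$, and the \emph{face} of the wedge is $\Sigma_\vartheta:=\{s=0,\ t>0\}$.

A \emph{limit pair} $(G,\n)$ is a limit of pairs $(G_i,\A(G_i;\cdot))$, in $L^1_{\rm loc}$ and weakly$^*$, where $G_i=\Omega_{k_i}/r_i$ and $r_i\to0$. By the area bound, every sequence of rescalings about $0$ of $(\Omega,\m)$, or of a limit pair, has a convergent subsequence. By a diagonal argument its limit is a limit pair. Limit pairs satisfy \eqref{dens} at all scales, as well as $\n\ge\A(G;\cdot)$ and
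\begin{equation}\label{trace3}
\int\varphi\,d\n\le\int_G|\nabla\varphi|\,dz\qquad\text{for Lipschitz }\varphi\ge0\text{ with compact support}.
\end{equation}
We first prove a version of Hopf's lemma.

\begin{lemma}\label{lem:hopf}
Let $(G,\n)$ be a limit pair, $\vartheta\in[\vartheta_0,\pi/2]$, $p\in\Sigma_\vartheta$, and $0<b<R\le t(p)$. Assume that $G^+\cap B_{2R}(p)\subset M_\vartheta$ and $G^+\cap B_{2b}(p)=\emptyset$. Then, for some $c=c(\vartheta_0,b/R)>0$,
$$s\le-c\,(R-|\xi-\xi(p)|)\qquad\text{a.e.\ in }G^+\cap B_{2R}(p).$$
\end{lemma}

\begin{proof}
Let $R=1$ and $\psi(\xi):=e^{-K|\xi-\xi(p)|^2}-e^{-K}$ with $K:=2/b^2$. Then $\Delta\psi>0$ for $|\xi-\xi(p)|\ge b$, and $\psi$ is comparable to $1-|\xi-\xi(p)|\le t$ on the unit disc around $\xi(p)$. Put $w:=s+\ep\psi$, with $\ep$ small depending only on $b$ and $\vartheta_0$.

The part of $G^+\cap B_2(p)$ where $w>0$ lies in
$$X:=\{-\ep\psi<s\le0,\ b\le|\xi-\xi(p)|<1\}.$$
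On $X$ we have $y=t\sin\vartheta+s\cos\vartheta\ge w$. Moreover, the field $Y:=\nabla w/|\nabla w|$ satisfies $\operatorname{div}Y=\ep\Delta\psi+O(\ep^3)>0$ there. Let $\varphi$ be $\min\{w^+,y^+\}$ times a cut-off function of $B_2(p)$ equal to $1$ on $B_{3/2}(p)$. It vanishes on $\overline S$ and equals $w^+$ on $G^+\cap B_2(p)$. By the divergence theorem and \eqref{trace3},
$$\int_G|\nabla\varphi|+\int_G\varphi\operatorname{div}Y=\int_G\operatorname{div}(\varphi Y)\le\int\varphi\,d\n\le\int_G|\nabla\varphi| .$$
Hence $\varphi=0$ a.e.\ in $G$, which gives the assertion.
\end{proof}

\begin{proposition}\label{prop:wedge}
Let $(G,\n)$ be a limit pair with $G^+\subset\{x_1>0\}$ and $0\in\spt G^+$. Then there is $\vartheta\in(0,\pi/2]$ such that $d(G,\n;0,\rho,M_\vartheta)\to0$ as $\rho\to0$.
\end{proposition}

\begin{proof}
Let $\vartheta$ be the infimum of those $\vartheta'\le\pi/2$ for which $G\cap B_\rho\subset M_{\vartheta'}$ for some $\rho>0$. By \eqref{dens} at the origin, $\vartheta>0$. Let $(G',\n')$ be the limit of the rescalings of $(G,\n)$ along some $\rho_i\to0$. Then $G'\subset M_\vartheta$. It suffices to show that $\n'$ vanishes in the interior of $M_\vartheta$. Indeed, $\chi_{G'}$ is then constant there, so $G'=M_\vartheta$.

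\step{1} ($\Sigma_\vartheta\subset\spt(G')^+$). If a point $p\in\Sigma_\vartheta$ is outside this support, then by Lemma \ref{lem:hopf} so is the open disc of radius $t(p)$ around it in $\Sigma_\vartheta$. Thus, if the claim fails, all of $\Sigma_\vartheta$ is outside the support. By \eqref{dens} there is then $b>0$ such that, for large $i$, the set $G^+/\rho_i$ misses $B_{4b}(p)$ for all $p\in\Sigma_\vartheta$ with $t(p)=1$ and $|x_2(p)|\le1$.

Take $\vartheta'\ge\vartheta$ close to $\vartheta$ and admissible in the infimum, and then $i$ so large that $(G/\rho_i)\cap B_4\subset M_{\vartheta'}$. Apply Lemma \ref{lem:hopf}, with $R=1$, at all the corresponding points of $\Sigma_{\vartheta'}$. In the coordinates of $M_{\vartheta'}$ we get $s\le-ct$ on $(G^+/\rho_i)\cap B_{1/2}$, with $c$ independent of $\vartheta'$. So $\vartheta'-\arctan c$ is admissible as well, against the definition of $\vartheta$.

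\step{2} (There is little area near the face). The trace of $\chi_{G'}$ on $\Sigma_\vartheta$ from $\{s<0\}$ takes the values $0$ and $1$. The value $0$ is excluded by Step 1 and \eqref{dens}. In particular $\n'\ge\HH^2$ on $\Sigma_\vartheta$.

Let $0\le\eta\in C_c^\infty(\Sigma_\vartheta)$, with $\eta<t\tan\vartheta$ if $\vartheta<\pi/2$. We use in \eqref{trace3} a function equal to $(s+\eta(\xi))^+$ on the closure of $M_\vartheta^+$ and to $0$ on $S$. This gives
$$\int_{M_\vartheta^+\cap\{s<0\}}(s+\eta)^+\,d\n'\le\int_{\Sigma_\vartheta}\eta\big(\sqrt{1+|\nabla\eta|^2}-1\big)\le\frac12\int_{\Sigma_\vartheta}\eta|\nabla\eta|^2 .$$
For a compact $Q\subset\Sigma_\vartheta$ and small $l>0$, take $\eta=2l\eta_0$, where $\eta_0$ is a cut-off function equal to $1$ on $Q$. The layer $X:=\{-l<s<0,\ \xi\in Q\}$ then satisfies
\begin{equation}\label{layer}
\n'(X)\le Cl^2,\qquad|X\setminus G'|\le Cl^3 .
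\end{equation}
The second bound follows from the first by slicing in the direction $s$, since the trace is $1$. If $\vartheta=\pi/2$, then \eqref{layer} holds for every $l$ and for $Q=\{R\le t\le2R,\ |x_2|\le R\}$. In this case $C$ is independent of $R$, because the Dirichlet integral is scale invariant in the plane.

\step{3} (Conclusion). Fix a disc $D\subset\subset\{x_1>0\}$ and an open set $O$ compactly contained in the interior of $M_\vartheta\cap(D\times(-1,\infty))$. We consider prisms
$$\Pi=\{x\in D,\ \ell(x)<y<\ell(x)+H\}$$
lying above $O$. If $\vartheta<\pi/2$, we take $\ell=x_1\tan\vartheta-2H$ and let $H\to0$. If $\vartheta=\pi/2$, we take $\ell=H$ and let $H\to\infty$. In both cases \eqref{layer} shows that
$$\gamma:=\frac{\n'(\overline\Pi)+|\Pi\setminus G'|}H\to0 .$$
Let $G_i=\{y<g_i(x)\}$ be the sequence defining the limit pair $(G',\n')$. These sets are inward $\Lambda_i$-minimizing with $\Lambda_i\to0$. By the coarea formula there are $\tau_i\in(0,H)$ such that $V_i:=\{x\in D:g_i<\ell+\tau_i\}$ satisfies
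$$\limsup_i\big(P(V_i;D)+|V_i|\big)\le C\gamma .$$
Let $E_i:=V_i\times(-1,Y)$, where $Y$ is an upper bound for $y$ on $O$. Since $G_i$ is a subgraph, $O\setminus G_i\subset E_i$. Hence $\HH^2$-almost all of $O\cap\partial^*G_i$ lies outside $E_i^{(0)}$. In a large ball, $P(G_i\setminus E_i)\le P(G_i;E_i^{(0)})+P(E_i)$. Inward minimality therefore gives
$$P(G_i;O)\le P(E_i)+\Lambda_i|E_i|\le C\big(P(V_i;D)+|V_i|\big),$$
where $C$ depends only on $D$ and $Y$. Thus $\n'(O)\le C\gamma$, and so $\n'(O)=0$. As $\n'$ also vanishes in $S$, the proof is complete.
\end{proof}

We can now show that elasticity is invisible at small scales, and identify the angle.

\begin{proposition}\label{prop:angle}
We have $\omega(0,r)\to0$ as $r\to0$, and $d(0,r_j,M_\theta)\to0$ along some sequence $r_j\to0$.
\end{proposition}

\begin{proof}
Every blow-up $(G,\n)$ of $(\Omega,\m)$ at $0$ satisfies the hypotheses of Proposition \ref{prop:wedge}. This follows from the definition of island border and from \eqref{dens}.

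We claim that there is $s_0>0$ such that, for every small $r$, some $s\in[s_0,1/2]$ satisfies $\omega(0,sr)\le\frac12\omega(0,r)$. Otherwise there are $r_i\to0$ for which this fails for all $s\in[1/i,1/2]$. Let $(G,\n)$ be a blow-up along a subsequence of $r_i$, and let $\vartheta$ be its opening given by Proposition \ref{prop:wedge}. For this opening, choose $\tau$ in Proposition \ref{prop:decay} with $C_0\tau^{\alpha_0}\le1/2$, and let $\ep$ be the corresponding threshold. Choose $\rho_0<1$ such that $d(G,\n;0,\rho,M_\vartheta)<\ep$ for $\rho\le\rho_0$, and $J$ with $2^{-J}\rho_0^{-2}\le1/2$. For large $i$ the decay estimate applies at the radii $\tau^j\rho_0r_i$, $0\le j<J$. Hence
$$\omega(0,\tau^J\rho_0r_i)\le2^{-J}\rho_0^{-2}\omega(0,r_i)\le\tfrac12\omega(0,r_i),$$
a contradiction. Iterating the claim gives $\omega(0,r)\to0$.

By Proposition \ref{prop:wedge} and a diagonal argument, there are $\vartheta$ and $r_j\to0$ with $d(0,r_j,M_\vartheta)\to0$. Proposition \ref{prop:almost} applies at these radii, and after rescaling its error term tends to zero. By the usual gluing along a generic sphere, the limit $M_\vartheta$ minimizes $\A$ in $B_\varkappa$ among the sets containing $S$. The first variation along fields tangent to $\{y=0\}$ gives $\cos\vartheta=\beta$.
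\end{proof}

\section{Regularity of local minimizers}\label{sec:reg}

From now on wedges have opening $\theta$ and direction $n$ with $|n-\mathbf e_1|\le1/2$, and flat models have slope at most $L$. We denote by $\nu_M$ the normal to the part of $\partial M$ in $\{y>0\}$, and by $\alpha_0$ the exponent of Lemma \ref{lem:lin} for the opening $\theta$.

We recall the regularity theory without elasticity. Let $M$ be a flat model or a wedge in $B_1(z)$. Let $G\supset S$ satisfy $\A(G;B_1(z))\le\A(G';B_1(z))+\Lambda'|G\Delta G'|$ whenever $G'\supset S$ and $G\Delta G'\subset\subset B_1(z)$, and set
$$\eta:=|(G\Delta M)\cap B_1(z)|+\Lambda'.$$
If $\eta$ is small enough, then in $B_{1/2}(z)$ the free surface of $G$ is a $C^{1,1/2}$ graph over that of $M$, with bounded norm. In the wedge case it meets $\{y=0\}$ at the angle $\theta$. For flat models see \cite[Part III]{M}. For wedges this follows from the $\ep$-regularity theorem \cite[Theorem 3.1]{DM} and the compactness results in Section 2 of that paper; see also \cite{T,DEGL}.

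We need a linear form of this statement. Write the surface as a graph in the direction $\mathbf e_3$ in the flat case, and $\mathbf e_1$ in the wedge case. Let $f$ be the difference between its graph function and that of $M$. Subtracting the two Euler-Lagrange equations, we find $\operatorname{div}(a\nabla f)=H$, with $a$ uniformly elliptic and of class $C^{1/2}$, and $|H|\le\Lambda'$. In the wedge case the conormal derivative vanishes on $\{y=0\}$. Schauder estimates give $\|f\|_{C^{1,1/2}}\le C\eta$ on a smaller disc or half-disc. Let $z_1$ be the point of the surface on the line through $z$ in the graph direction, and let $M_1$ be the tangent model at $z_1$. Then
\begin{equation}\label{schauder}
|z_1-z|+|\nu_{M_1}-\nu_M|\le C\eta,\qquad|(G\Delta M_1)\cap B_s(z_1)|\le C\eta s^{7/2}\quad\text{for }s\le1/8 .
\end{equation}

\begin{proposition}\label{prop:improve}
Let $\alpha:=\alpha_0/4$. There are $\tau\in(0,\varkappa/32)$ and $K\geq1$ such that, for every small $\ep_1>0$, there are $\ep_2,r_0>0$ with the following property. Set $\Phi(z,r,M):=\delta(z,r,M)+K\omega(z,r)^{1/2}$, and call $(z,r,M)$ \emph{good} if
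$$r\le r_0,\qquad B_r(z)\text{ is grounded},\qquad d(z,r,M)\le\ep_1,\qquad\Phi(z,r,M)\le\ep_2 .$$
If $(z,r,M)$ is good, there is a good triple $(z_1,\tau r,M_1)$, with a model of the same kind, such that
$$\Phi(z_1,\tau r,M_1)\le\tau^\alpha\Phi(z,r,M),\qquad\frac{|z_1-z|}r+|\nu_{M_1}-\nu_M|\le C\Phi(z,r,M).$$
Moreover, $z_1-z$ is parallel to $\mathbf e_3$ in the flat case and to $\mathbf e_1$ in the wedge case.
\end{proposition}

\begin{proof}
We rescale to $r=1$ and omit the arguments $(z,r,M)$. Let $\sigma:=C\omega$ be the error in \eqref{almost}. As in the selection principle of \cite{CiL}, let $G$ minimize
$$\A(G;B_\varkappa(z))+\sqrt\sigma\,|G\Delta\Omega|$$
among the sets $G\supset S$ that agree with $\Omega$ outside $B_{\varkappa/2}(z)$. By \eqref{almost}, $|G\Delta\Omega|\le\sqrt\sigma$. By the triangle inequality, $G$ has the minimality property recalled above in $B_{\varkappa/2}(z)$, with $\Lambda'=\sqrt\sigma$. So \eqref{schauder} provides $z_1$ and $M_1$, with $\eta\le C(\delta+\sqrt\omega)$. If $\ep_1$ and $\ep_2$ are small depending on $\tau$, then \eqref{schauder} and Proposition \ref{prop:decay} give
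\begin{align*}
\delta(z_1,2\tau,M_1)&\le C\tau^{1/2}(\delta+\sqrt\omega)+C\tau^{-3}\sqrt\omega,\\
\omega(z_1,\tau)&\le4\,\omega(z,2\tau)\le C\tau^{\alpha_0}\omega .
\end{align*}
Choosing first $\tau$ small and then $K$ large, we obtain the decay of $\Phi$.

Next, $d(z_1,\tau,M_1)\le\ep_1$ if $\ep_2$ is small. Otherwise take a sequence of counterexamples with $\Phi\to0$. After a translation and along a subsequence, the models $M_1$ converge to a model $M_\infty$, and so do the sets $\Omega$ in $L^1(B_{2\tau})$. In \eqref{almost}, use the set equal to $M_\infty$ in $B_\rho$ and to $\Omega$ outside, for a generic $\rho\in(\tau,2\tau)$. This gives $\limsup\m(B_\rho)\le\A(M_\infty;B_\rho)$. By lower semicontinuity, the measures $\m$ converge to $\A(M_\infty;\cdot)$ in $B_\rho$. Hence $d(z_1,\tau,M_1)\to0$, a contradiction.

It remains to check, in the flat case, that $B_\tau(z_1)$ is grounded. Let $Z:=D_{4\varkappa\tau}(x_z)\times(-\infty,y_{z_1}-\tau/32)$. Since $B_1(z)$ is grounded, $\m(Z\setminus B_{1/2}(z))=0$. Since $4\varkappa L=1/64$, the rest of $Z$ lies in $M$ at distance at least $c\tau$ from $\partial M$. Thus $\m(Z)\le C\ep_1/\tau$, and Lemma \ref{lem:clear} applies if $\ep_1$ is small.
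\end{proof}

The changes of the normal are summable along the iteration of this proposition. So the bounds on the slope and on the direction persist, provided that they hold initially with a fixed margin.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion 1.\ is contained in Lemma \ref{lem:basic}. Let $x_0=0$ be an island border with $n=\mathbf e_1$. By Proposition \ref{prop:angle}, we can choose $r$ such that $d(0,r,M_\theta)+\omega(0,r)$ is as small as we wish.

\step{1} (The contact line). For $|s|\le r/64$, we iterate Proposition \ref{prop:improve} starting from $((0,s,0),r/2,M_\theta)$. The centers converge to a point $z(s)=(\psi(s),s,0)$, and the wedges to a wedge $M(s)$ with direction $n(s)$. Using $\m(B_\rho)\le C\rho^2$, we obtain for all $\rho\le r/4$
\begin{equation}\label{edge}
\Phi(z(s),\rho,M(s))\le\ep(\rho/r)^\alpha,\qquad d(z(s),\rho,M(s))\le\ep .
\end{equation}
Here $\ep$ is as small as we wish, and $|\psi(s)|/r+|n(s)-\mathbf e_1|\le\ep$. Take $\rho=4|z(s)-z(s')|$. Both $M(s)$ and $M(s')$ are close to $\Omega$ in $B_{\rho/2}(z(s))$, hence to each other. Therefore
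$$|n(s)-n(s')|+\frac{|(z(s')-z(s))\cdot n(s)|}\rho\le C\ep(\rho/r)^\alpha .$$
So $\psi\in C^{1,\alpha}$, and $n(s)$ is normal to the curve $\gamma:=\{x_1=\psi(x_2)\}$. Let $U:=D_{cr}(0)$, with $c$ small.

\step{2} (The dry side). Let $x=(x_1,s)\in U$ with $\rho:=\psi(s)-x_1>0$. The ball $B_{\rho/2}((x,0))$ does not meet $M(s)^+$. By \eqref{edge} and \eqref{dens}, we have $h_k=0$ near $x$ for large $k$. Thus $h=0$ and $\m=\A(\Omega;\cdot)$ over this side of $\gamma$. The same argument, in balls centered vertically above $z(s)$, shows that over $\gamma$ the measure $\m$ is carried by $\gamma\times\{0\}$. This curve is $\m$-null, because $\m(B_\rho)\le C\rho^2$.

\step{3} (The wet side). Let $x=(x_1,s)\in U$ with $\rho:=x_1-\psi(s)>0$. Let $\ell_s$ be the affine function whose graph contains the face of $M(s)$, and let $w:=(x,\ell_s(x))$. For a small $c'=c'(\theta)$, the ball $B_{c'\rho}(w)$ lies in $\{y>0\}$, and in it $M(s)$ agrees with the flat model $\{y<\ell_s\}$. By \eqref{edge} at a radius $R=C(\theta)\rho$, in this ball we have $d\le C\ep$ and $\Phi\le C\ep(\rho/r)^\alpha$.

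The part in $\{y\ge0\}$ of the column $D_{4\varkappa c'\rho}(x)\times(-\infty,\ell_s(x)-c'\rho/32)$ lies in $M(s)\cap B_{R/2}(z(s))$, at a distance comparable to $\rho$ from $\partial M(s)$. So the column has $\m$-measure at most $C\ep\rho^2$, and by Lemma \ref{lem:clear} the ball $B_{c'\rho}(w)$ is grounded.

We can thus iterate Proposition \ref{prop:improve} from $w$. We get centers $w_j$ above $x$, radii $r_j=\tau^jc'\rho$, and flat models converging to some $\{y<\ell^x\}$, with
\begin{equation}\label{whit}
\frac{|\ell^x(x)-\ell_s(x)|}\rho+|\nabla\ell^x-\tan\theta\;n(s)|\le C\ep(\rho/r)^\alpha .
\end{equation}
Over $D_{\varkappa r_j}(x)$, the support of $\m$ is contained in $B_{r_j/4}(w_j)$. Indeed, it is bounded below because $B_{r_j}(w_j)$ is grounded, and above by \eqref{dens} and the graph property. It follows that
$$\int_{D_{\varkappa r_j}(x)}|h-\ell^x|\le C\ep\,r_j^3(r_j/r)^\alpha .$$
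By Campanato's characterization of H\"older spaces, $h$ is $C^{1,\alpha}$ on the wet side, with $h(x)=\ell^x(x)>0$ and $\nabla h(x)=\nabla\ell^x$. Moreover, the $\alpha$-H\"older seminorm of $\nabla h$ on a disc around $x$ of radius comparable to $\rho$ is at most $Cr^{-\alpha}$. Together with \eqref{whit} and Step 1, this shows that $h$ is $C^{1,\alpha}$ up to $\gamma$, with $h=0$ and $\nabla h=\tan\theta\;n(s)$ on $\gamma$. Assertion 2.\ is proved.

\step{4} (Cuts). Let $x$ be as in Step 3. Over $D_{\varkappa r_{j+1}}(x)$, the support of $\m$ lies in $B_{\varkappa r_j}(w_j)$. By \eqref{almost} with $G=\Omega$, the nonnegative measure $\m-\A(\Omega;\cdot)$ gives mass $o(r_j^2)$ to $D_{\varkappa r_{j+1}}(x)\times\R$. Its projection on $\T$ therefore has zero two-dimensional density at every point of the wet side, so it vanishes there. In view of Step 2, $\m=\A(\Omega;\cdot)$ on $U\times\R$. Since the $h_k$ are uniformly bounded and the recovery sequence was arbitrary, Assertion 3.\ follows from \eqref{samecuts} and lower semicontinuity.

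Finally, every point of $\partial^*W$ is an island border by De Giorgi's blow-up theorem. The converse, and the relative openness, follow from Assertion 2. The closure of $\partial^*W$ is $\Gamma$, and $\partial^*W$ contains $\HH^1$-almost all of the essential boundary by Federer's theorem. This proves Assertion 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Suppose that the conclusion fails for global minimizers $h^i$ with mismatches $e_0^i\to0$. If it fails because of a cut, we use a recovery sequence exhibiting that cut. Let $\m^i$ be the corresponding measures. For global minimizers, the constants of Proposition \ref{prop:seq} depend only on $V$, on the materials, and on a bound for $|e_0|$. So all the thresholds above can be taken independent of $i$.

Using the displacement $u=0$, we see that the elastic energies, and the integrals of $|E_k|^2$, are $O((e_0^i)^2)$. Hence, along a subsequence, $h^i$ converges to a minimizer $h^\infty$ of $\A$ with volume $V$, and the total masses of $\m^i$ converge to $\A(\Omega_{h^\infty})$. By lower semicontinuity, $\m^i$ converges weakly$^*$ to $\A(\Omega_{h^\infty};\cdot)$.

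By \eqref{steiner}, $\Omega_{h^\infty}$ minimizes $\A$ among all sets containing $S$ with the same film volume. By \cite{T} and \cite[Corollary 1.4]{DM}, its free surface is a compact $C^{1,1/2}$ surface with boundary, smooth and of constant mean curvature in $\{y>0\}$, which meets the substrate at the angle $\theta$. The vertical component $\nu_3\ge0$ of its normal solves the Jacobi equation. It equals $1$ at the highest point of each component and $\cos\theta$ on the boundary. By the strong maximum principle it is positive everywhere. So $h^\infty$ is $C^1$ on the closure of its wetted region, and we choose $L$ larger than its slope plus one.

Fix a small $r$. For large $i$, in the ball of radius $r$ around any point of the limiting contact line, the quantities $d$ (relative to the tangent wedge) and $\omega$ of $h^i$ are as small as required in the proof of Theorem \ref{thm:main}. Steps 1--4 of that proof give the conclusion for $h^i$ in a neighborhood of this line which is independent of $i$.

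On the remaining compact part of the dry region, $h^i$ vanishes by \eqref{dens}. On the remaining compact part of the wetted region, we use flat models at a smaller fixed radius. The corresponding balls are grounded for large $i$, by finitely many applications of Lemma \ref{lem:clear}, starting at the substrate and moving upwards. Steps 3 and 4 then apply there as well. Thus $h^i$ satisfies the conclusion for large $i$, a contradiction.
\end{proof}

\end{document}
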